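\documentclass[12pt,prc]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Strings with Detailed Balance in a Binary Cascade - Construction and Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In UrQMD-2.3 and later hadronic transport models, strings turn two hadrons into many and the inverse reactions are missing. A treatment is presented which supplies the inverse reactions for all multiplicities and uses only $2\leftrightarrow1$ and $2\leftrightarrow2$ processes. The final momenta of elementary collisions are unchanged and detailed balance holds exactly. The added states amount to a finite, arbitrarily small number of degrees of freedom, so there is no limiting temperature. For iterative string fragmentation the new cross sections are given explicitly and bounded. For any other generator with a matrix element their existence is shown. The deviation from the full $N\to2$ Boltzmann collision terms is bounded by the entropy production, also far from equilibrium, and can be made arbitrarily small. All results are analytic.
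\end{abstract}

\maketitle

\section{Introduction}
The UrQMD model \cite{urqmd} describes nuclear collisions as a sequence of binary collisions and decays. In version 2.3, Petersen, Bleicher, Bass and St\"ocker \cite{v23} use pseudo-resonances for meson-baryon reactions between 1.67 and 3~GeV, strings at higher energies, and Pythia for hard collisions above 10~GeV. The last two mechanisms produce $N\ge3$ hadrons and have no inverse.

The consequences are large. Box calculations with an earlier version saturated at $T=130\pm10$~MeV, and the pion yield differed from that of the statistical model by almost an order of magnitude. Agreement was found once strings and many-body decays were switched off \cite{belkacem}. Other codes violate detailed balance in the same way \cite{brat,garcia}, and Ref.~\cite{gibuu} describes this as a persisting problem. Three remedies have been developed:
\begin{itemize}
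\item Stochastic rates treat many-body collisions directly in spatial cells \cite{cassing,xu,staud}. They have been carried up to $5\pi\to p\bar p$, with a matrix element that depends only on $s$ \cite{garcia}. Every channel needs its own sum over $N$-tuples of particles.
\item Single channels have been split into binary steps through real or fictitious resonances, e.g.\ for deuterons \cite{olii} and for $p\bar p\leftrightarrow h_1\rho\leftrightarrow5\pi$ \cite{garcia}. The chosen resonances then determine the momentum distribution.
\item Hagedorn states give detailed balance for all multiplicities with $2\leftrightarrow1$ reactions, in UrQMD \cite{beitel} and GiBUU \cite{gall}. They replace string fragmentation by statistical decays, and their exponential spectrum has a limiting temperature.
\end{itemize}
I know of no treatment which keeps the final states of a string generator and makes them reversible. The purpose of this paper is to give one and to show that it contains the correct $N\to2$ rates.

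Besides the fictitious resonance of Ref.~\cite{olii}, two ideas are borrowed. Growing and shrinking a sequence one element at a time is a known way to sample self-avoiding walks and other combinatorial objects \cite{bs,sj}. Recovering many-body kinetics from short-lived intermediates, with entropy as the controlling quantity, is known from chemical kinetics \cite{gorban,bothe,mielke}. What is new is a covariant choice of intermediates and weights that serves all string channels at once, together with the bounds.

Section~\ref{back} introduces the new states and reactions. Section~\ref{strings} gives the cross sections for strings and Section~\ref{other} covers other generators. Section~\ref{comp} compares the cascade to the many-body Boltzmann equation, first for elementary collisions and then in and out of equilibrium. Section~\ref{sum} is a summary. One estimate is derived in the Appendix.

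\section{Inclusion of back reactions}
\label{back}
I work at the level of the kinetic equation, with classical statistics and no mean fields. Its solutions are assumed to exist and to be integrable enough for the usual balance equations. There are finitely many hadron species, with masses at least $m_0>0$; a broad resonance counts as a set of mass bins. The measure
\[
d\Pi_h=\frac{g_h\,d^3p}{(2\pi)^3\,2E}
\]
includes the sum over species, and $f_h$ is the occupation number.

A covariant event generator is given which conserves momentum and charges. Its reactions $a+b\to h_1\dots h_N$ with $N\ge3$ occur at the rate $\int dJ\,f_af_b$ per four-volume, where
\[
dJ=\tfrac12\,d\Pi_a\,d\Pi_b\;4\,p_a\!\cdot p_b\;v\,d\sigma
\]
and $v$ is the invariant relative velocity. All other reactions form a collision term $Q_0$. They are assumed to obey detailed balance among themselves, which is standard to arrange for $2\leftrightarrow1$ and $2\leftrightarrow2$ processes. The equation one wants to solve reads, for any function $\psi$ of species and momentum,
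\begin{equation}
\partial_\alpha\!\int d\Pi\,2p^\alpha f\psi=Q_0[\psi]+\int dJ\,\Big(f_af_b-\prod_{i=1}^Nf_i\Big)\Delta\psi ,
\label{target}
\end{equation}
with $\Delta\psi=\sum_i\psi_i-\psi_a-\psi_b$. UrQMD-2.3 omits the product term.

A \emph{chain} $x$ is an ordered list of $n\ge2$ on-shell hadrons, possibly with further labels. It moves as one particle with their total momentum $P_x=M_xu_x$. Its first hadron $h$ is the \emph{head}. The rest $x'$ is the \emph{tail}, which is a chain or, for $n=2$, a hadron. The generator is called as before, but its output is stored in two objects $x,y$. At least one of them is a chain, and the other may be a hadron. From now on $dJ$ includes their labels. The reactions are
\begin{equation}
a+b\leftrightarrow x+y,\qquad\qquad x\leftrightarrow h+x' .
\label{reactions}
\end{equation}
A chain releases its head, with the stored momentum, at a fixed rate $\Gamma$ per proper time. The two inverse reactions are called \emph{closing} ($x+y\to a+b$) and \emph{absorption} ($h+x'\to x$). Chains do not interact in any other way.

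The inverse cross sections are fixed by choosing Lorentz invariant measures $\mu_n$ on the chains of length $n$. Put $\mu=\sum_n\mu_n$. The density of states is $d\nu=d\mu/(2M\Gamma)$ for chains and $d\nu=d\Pi$ for hadrons. By invariance, the distribution of $u_x$ under $\mu_n$ is a multiple of $dU=d^3u/u^0$. The factor is denoted by $\|\mu_n\|$. I call $\mu$ \emph{admissible} if three conditions hold.
\begin{enumerate}
\item[(i)] There are kernels $dK$ and $dC$ with
\begin{equation}
d\mu(x)=d\Pi_h\,d\nu(x')\,dK,\qquad dJ=d\nu(x)\,d\nu(y)\,dC .
\label{kernels}
\end{equation}
\item[(ii)] $\|\mu_2\|<\infty$, and for $n\ge3$ the distribution of the tail under $\mu_n$ is at most $\mu_{n-1}$.
\item[(iii)] Let $J_0$ be the part of $J$ with $s\le s_0$. For each $s_0$ there is a finite $\delta$ such that
\begin{equation}
\int dJ_0\,(\chi_x+\chi_y)\le\delta\int d\mu\,\chi
\label{delta}
\end{equation}
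for all functions $\chi\ge0$ that vanish on hadrons.
\end{enumerate}
The kernels $dK$ and $dC$ are used as $4P_1\!\cdot P_2\,v\,d\sigma$ for absorption and closing. If two colliding particles can take their roles in either order, both orders are added.

Let $F$ be the occupation number of hadrons and chains, with $F_h=f_h$. The cascade then has the kinetic equation
\begin{align}
\partial_\alpha\!\int d\nu\,2P^\alpha F\psi=Q_0[\psi]&+\int d\mu\,(F_x-f_hF_{x'})(\psi_h+\psi_{x'}-\psi_x)\nonumber\\
&+\int dJ\,(f_af_b-F_xF_y)(\psi_x+\psi_y-\psi_a-\psi_b).
\label{kinetic}
\end{align}
Condition (ii) means that in a medium with $f\le\eta$ a chain absorbs hadrons at a rate of at most $\eta\Gamma$. It also limits the total weight of long chains.

\begin{lemma}\label{vel}
Let a Lorentz invariant measure carry two four-velocities $u,u'$. If $u'$ is distributed as $c\,dU$ with $c<\infty$, then so is $u$. In particular, (ii) implies $\|\mu_n\|\le\|\mu_2\|$ for all $n$.
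\end{lemma}
\pf Given $u'$, invariance makes the direction of $u$ uniform and the law of the relative rapidity independent of $u'$. The measure of $(u,u')$ is thus a mixture of invariant measures on sets of fixed relative rapidity. Each such set is one orbit of the Lorentz group, so its invariant measure is unique up to a factor. Exchanging $u$ and $u'$ multiplies it by a positive number whose square is one. Hence the two marginals agree. For the last claim take $u=u_x$ and $u'=u_{x'}$ and use induction on $n$.\eop

\section{Treatment of strings}
\label{strings}
\subsection{Forward fragmentation}
Consider iterative fragmentation of the Field-Feynman or Lund type \cite{ff,lund}. A string frame $\omega$ is a pair of distinct null directions $n_\pm$. It defines light-cone components $p^\pm\propto p\cdot n_\mp$ and a transverse part $p_T$, with $p^+p^-=m^2+p_T^2$. A string of momentum $P$ has labels $\lambda=(\omega,q_\pm,k_\pm)$. Here $q_\pm$ are the flavors of its ends and $k_\pm$ their transverse momenta, with $k_++k_-=P_T$.

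One step chooses an end $e=\pm$ with probability $1/2$ and then draws
\begin{itemize}
\item a species $h$ and a new end flavor $q'$, with probability $t_e(q\to h,q')$,
\item a new end momentum $k'$, with density $G(k')=e^{-k'^2/w^2}/(\pi w^2)$,
\item a fraction $z\in(0,1)$, with density $\phi(z)>0$, which may depend on flavors and $p_T^2$.
\end{itemize}
The hadron gets $p_T=k_e-k'$ and $p^e=zP^e$. Since $d\Pi_h=g_h\,dp^e\,d^2p_T/(16\pi^3p^e)$, the step has probability $D\,d\Pi_h$ with
\begin{equation}
D=\frac{8\pi^3}{g_h}\,t_e(q\to h,q')\,z\phi(z)\,G(k') .
\end{equation}
There are finitely many end flavors. I assume that at each end every flavor can be reached from every other, so that $t_e$ has a stationary distribution $\pi_e>0$. The reversed flavor table
\[
t_e^*(q'\to h,q)=\pi_e(q)\,t_e(q\to h,q')/\pi_e(q')
\]
then sums to one over $h$ and $q$.

The hadrons of each string form one chain, in the order of their production. The chain also stores labels $\lambda$, and the end and flavor of every step. This determines the labels of its tail. If $a$ and $b$ fuse to a single string, its first hadron is $y$ and the remnant is $x$. The generator has the form
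\begin{equation}
dJ=\tfrac12\,d\Pi_a\,d\Pi_b\,\delta^4(p_a+p_b-P_x-P_y)\prod_{i=1}^Nd\Pi_i\;\epsilon(d\lambda)\,B\prod_{\rm steps}D(\lambda).
\label{gen}
\end{equation}
A chain of length $n$ contributes $n-2$ steps, and the sum over their ends and flavors is understood. The law $\epsilon$ is the probability distribution of the labels of the one or two chains, given $a,b,P_x,P_y$. It may be singular: most generators set $k_\pm=0$ and fix the axis. The factor $B\ge0$ collects everything else. This includes the matrix elements for the excitation and the last break, the probabilities to stop or continue, special rules for leading hadrons, and the normalization due to repeating failed trials.

\subsection{Absorption and closing}
Let $\theta$ be the angle between the two null directions in any frame. The measure
\[
d\omega=\frac{d\Omega_+\,d\Omega_-}{4\pi(1-\cos\theta)^2}
\]
is Lorentz invariant, because the Doppler factors cancel. In the rest frame of $P$ one has $M^2+P_T^2=2M^2/(1-\cos\theta)$, and therefore $M^2d\omega=d^2P_T\,d\Omega_+/4\pi$. It follows that
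\begin{equation}
d\ell_P(\lambda)=M^2\,d\omega\;\pi_+(q_+)\,\pi_-(q_-)\,G(k_+)\,G(k_-)\,d^2k_+
\end{equation}
is a probability distribution of labels.

Choose a cross section $\sigma_p$ and a mass scale $M_c$, and set
\begin{equation}
d\mu_2=d\Pi_1\,d\Pi_2\,W\,d\ell_P,\qquad W=2\sigma_p\,p_1\!\cdot p_2\,\min\{1,(M_c/M)^8\}.
\label{pair}
\end{equation}
Two hadrons thus form a chain with $v\sigma\le\sigma_p$, and its labels are drawn from $\ell_P$.

Longer chains grow by running the fragmentation step backwards. Let $x'$ have momentum $P'$, mass $M'$, and the values $q',k'$ at its end $e$. After absorbing $h$ at this end it has a flavor $q$ and the end momentum $k=k'+p_T$. With $z=p^e/(p^e+P'^e)$ and the new mass $M$, define
\begin{equation}
d\mu_n(x)=d\mu_{n-1}(x')\,d\Pi_h\,\kappa,\qquad
\kappa=\frac{8\pi^3}{g_h}\,t_e^*(q'\to h,q)\,z\phi(z)\,G(k)\,\frac{M'^2}{M^2}.
\label{grow}
\end{equation}

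A chain grown in this way never has exactly $k_\pm=0$. The chains made by the generator therefore store slightly displaced labels $\tilde\lambda$. These are drawn with a density $r(\tilde\lambda|\lambda)$ relative to $\ell_P$, and all discrete labels are kept. The hadron momenta are not touched.

Below, $\poly(s)$ stands for a constant times a fixed power of $s$. Neither depends on $N$, $\Gamma$ or $\sigma_p$.

\begin{theorem}\label{thstring}
The weights (\ref{pair}) and (\ref{grow}) satisfy (i) and (ii). A chain absorbs a hadron of energy $E^*$ in its rest frame with
\begin{equation}
v\sigma=\frac{\Gamma}{2E^*}\sum_{e,q}\kappa\;\le\;\frac{8\pi^2\,\Gamma}{g_hE^*w^2}\,\sup z\phi .
\label{abs}
\end{equation}
The closing kernel is
\begin{equation}
dC=\tfrac12\,d\Pi_a\,d\Pi_b\,\delta^4(p_a+p_b-P_x-P_y)\int\epsilon(d\lambda)\,B\,Y_xY_y .
\label{close}
\end{equation}
Here $Y=1$ for a hadron, and for a chain of mass $M$
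\begin{equation}
Y=\frac{2M\Gamma}{W}\Big(\frac{M}{M_2}\Big)^4r(\tilde\lambda|\lambda)\prod_{\rm steps}\frac{D(\lambda)}{D(\tilde\lambda)},
\label{Y}
\end{equation}
where $W$ and the mass $M_2$ refer to its last two hadrons.

Suppose in addition that
\begin{enumerate}
\item[(a)] the derivatives of $\ln\phi$ with respect to $z$ and $p_T^2$ are bounded by a polynomial in $1/z$, $1/(1-z)$ and $p_T^2$,
\item[(b)] in Eq.~(\ref{gen}), $|k_\pm|\le\sqrt s$ and $B\le\poly(s)\prod_{\rm chains}G(k_+)G(k_-)$.
\end{enumerate}
Then $r$ can be chosen such that the closing cross section obeys $v\sigma\le(\Gamma/\sigma_p)^j\,\poly(s)$, where $j=1,2$ is the number of chains. The weights are then admissible, with $\delta=\poly(s_0)/\sigma_p$.
\end{theorem}

Condition (a) holds for the Field-Feynman, Gaussian and Lund functions. For strings that start with $k_\pm=0$, condition (b) only asks that $B$ be polynomially bounded, also at thresholds. For the remnant of a single string, the factor $G(k')$ needed in (b) comes from the first step.

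\medskip
\pf Two-body phase space is bounded and $d^4P=\frac12M^2dM^2dU$. Since $W=O(M^{-6})$, the norm $\|\mu_2\|$ is finite. It is proportional to $\sigma_p$.

At fixed $x'$ one has $dp^e/p^e=dz/[z(1-z)]$ and $d^2p_T=d^2k$. Hence
\begin{equation}
\sum_{e,q}\int d\Pi_h\,\kappa=\frac12\sum_{e,h,q}t_e^*\int d^2k\,G(k)\int_0^1dz\,\phi(z)\,\frac{M'^2}{(1-z)M^2}.
\label{sub}
\end{equation}
In the rest frame of $x$, $E'+|\vec P'|\le E'+E_h=M$. Therefore
\[
1-z\ge\frac{E'-|\vec P'|}{M}=\frac{M'^2}{M(E'+|\vec P'|)}\ge\frac{M'^2}{M^2}.
\]
So Eq.~(\ref{sub}) is at most one, which proves (ii).

By Eq.~(\ref{grow}) the absorption kernel is $2M'\Gamma\kappa$. Dividing by $4p\cdot P'=4M'E^*$ gives the equality in Eq.~(\ref{abs}). The inequality follows from $G\le1/(\pi w^2)$, $M'\le M$ and $\sum_qt^*_e\le1$.

Next, write
\[
\kappa=D\;\frac{\pi_e(q)G(k)}{\pi_e(q')G(k')}\,\frac{M'^2}{M^2}.
\]
Along a chain the ratios telescope. At fixed $\omega$ and hadron momenta, the final and initial $k_+$ differ by a translation. Thus
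\begin{equation}
d\mu_n=\prod_{i=1}^nd\Pi_i\;d\ell_P(\tilde\lambda)\;W\Big(\frac{M_2}{M}\Big)^4\prod_{\rm steps}D(\tilde\lambda).
\end{equation}
Because $\phi$ and $G$ are positive, this density is positive for every flavor sequence the generator can produce. Multiply Eq.~(\ref{gen}) by $r\,d\ell_P$ for each chain, integrate over $\lambda$ and divide by $d\nu(x)\,d\nu(y)$. This gives Eqs.~(\ref{close}) and (\ref{Y}) and completes (i). The polynomial bounds are proved in the Appendix.\eop

For example, $\Gamma=0.2$~GeV, $w=0.4$~GeV and $\phi=3(1-z)^2$ give $v\sigma\le18~{\rm mb\,GeV}/(g_hE^*)$ in Eq.~(\ref{abs}), for chains of any mass and length.

Equation~(\ref{close}) contains no many-body phase space integral. One may draw $a$, $b$ and $\lambda$ and use the resulting weight as an unbiased random cross section. If $B$ contains the inverse success probability of a trial, the number of trials up to the first success is an unbiased estimate of this factor.

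\section{Other generators}
\label{other}
Hard collisions and strings with gluon kinks are not described by the steps above. They are covered by a general, less explicit statement.

\begin{theorem}\label{thgen}
Suppose that $J$, integrated over $a$ and $b$, has a density $J_N$ with respect to $\prod_{i=1}^Nd\Pi_i$ for each $N$, and that $v\sigma\le{\rm const}\cdot\sqrt s$. Then for any $s_0$ and any $\delta>0$ there are admissible weights that satisfy Eq.~(\ref{delta}) with these values.
\end{theorem}
\pf Order the final hadrons at random. Take $y=h_N$ and $x=(h_{N-1},\dots,h_1)$, without labels. For $c>0$ put
\[
d\mu_n=c\prod_{i\le n}d\Pi_i\sum_{N>n}\int\prod_{i=n+1}^Nd\Pi_i\;(m_0^2/s)^4J_N .
\]
Integrating over the head $h_n$ gives $\mu_{n-1}$ without its term $N=n$. This is the tail inequality in (ii). Lemma~\ref{vel}, applied to the velocities of the whole event and of the pair $h_2,h_1$, gives
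\[
\|\mu_2\|\le{\rm const}\int_{4m_0^2}^\infty ds\;s\cdot s\sqrt s\cdot s^{-4}<\infty .
\]
Keeping only the term $N=n+1$ of $\mu_n$ gives (iii) with $\delta=(s_0/m_0^2)^4/c$. Finally, where the density of $\mu_{n-1}$ vanishes, the densities of $\mu_n$ and $J_n$ vanish for almost all $h_n$. The ratios in Eq.~(\ref{kernels}) therefore exist.\eop

These weights require marginal distributions which Pythia does not provide. For Pythia the theorem is thus an existence result, valid if its output has a density.

\section{Comparison to the many-body Boltzmann equation}
\label{comp}
In this section $\mu$ is any admissible choice of weights.

\subsection{Elementary collisions}
In an isolated collision each chain releases exactly the hadrons which the generator has stored in it. The only new reaction between two hadrons is the formation of a chain of length two, which returns the same hadrons with the same momenta. All cross sections for a change of species or momenta are therefore those of the generator, for every $\Gamma$ and $\mu$. No retuning to p-p data is needed.

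Fusion to one isotropically decaying state cannot achieve this at high energy. Since $m_T\ge E\sin\vartheta$ at polar angle $\vartheta$, such a state gives $\langle\sum m_T\rangle\ge\pi\sqrt s/4$. This is 157~GeV at $\sqrt s=200$~GeV. At that energy the p-p tables of Ref.~\cite{v23} list about 28 hadrons, with midrapidity $\langle p_T\rangle$ below 0.7~GeV.

\subsection{Equilibrium}
Write the momentum distribution of chains under $\nu$ as $\tau(M^2)\,d^4P/(2\pi)^3$. Then $g_*=\int\tau\,dM^2$ counts their degrees of freedom, in the same way as $\sum g_h$ does for hadrons.

\begin{theorem}\label{theq}
The entropy production of Eq.~(\ref{kinetic}) is non-negative. It vanishes exactly when $F_x=\prod_{h\in x}f_h$ and every reaction in Eq.~(\ref{target}) is balanced. In particular, all Boltzmann distributions with chemical potentials for the conserved charges obey detailed balance. Moreover,
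\begin{equation}
g_*\le\Big(\frac{2\pi}{m_0}\Big)^3\frac{\|\mu_2\|}{4\Gamma}.
\label{dof}
\end{equation}
At zero chemical potentials the pressure exceeds that of the ideal hadron resonance gas by at most $g_*T^4/\pi^2$, at every temperature.
\end{theorem}
\pf Let $S^\alpha=-\int d\nu\,2P^\alpha F(\ln F-1)$ and $R(A,A')=(A-A')\ln(A/A')\ge0$. Inserting $\psi=-\ln F$ in the collision terms of Eq.~(\ref{kinetic}) gives
\begin{equation}
\partial_\alpha S^\alpha=Q_0[-\ln f]+\int d\mu\,R(F_x,f_hF_{x'})+\int dJ\,R(F_xF_y,f_af_b).
\label{H}
\end{equation}
All three terms are non-negative. The second vanishes exactly if $F_x=f_hF_{x'}$ almost everywhere. By induction on the length, using (ii), this means $F_x=\prod_{h\in x}f_h$. The third then vanishes exactly if $f_af_b=\prod_if_i$ almost everywhere. Boltzmann distributions satisfy these relations by the conservation laws.

Let $\tau_n$ be the part of $\tau$ from length $n$. From $d^4P=\frac12M^2dM^2dU$ one gets
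\[
\|\mu_n\|=\frac{\Gamma}{(2\pi)^3}\int M^3\tau_n\,dM^2 .
\]
Now $M\ge nm_0$, Lemma~\ref{vel} and $\sum_{n\ge2}n^{-3}<1/4$ give Eq.~(\ref{dof}). A classical degree of freedom has at most the massless pressure $T^4/\pi^2$.\eop

A reversible binary description of strings therefore needs no Hagedorn spectrum. For the weights of Section~\ref{strings}, $g_*$ is proportional to $\sigma_p/\Gamma$.

\subsection{Out of equilibrium}
Detailed balance fixes the equilibrium state, but not the rate of the back reactions. To test this rate, take $\psi_x=\sum_{h\in x}\psi_h$ in Eq.~(\ref{kinetic}), so that stored and free hadrons are counted together. Release and absorption drop out, and
\begin{equation}
\partial_\alpha\!\int d\nu\,2P^\alpha F\psi=Q_0[\psi]+\int dJ\,(f_af_b-F_xF_y)\,\Delta\psi .
\label{total}
\end{equation}
Put $F^0_x=\prod_{h\in x}f_h$. Equation~(\ref{total}) differs from Eq.~(\ref{target}) in two ways only: hadrons spend some time in chains, and $F_xF_y$ stands in place of $F^0_xF^0_y$. For a space-time region $\mathcal V$ define
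\[
\mathcal E=\int_{\mathcal V}\int dJ_0\,\Big(\sqrt{F_xF_y}-\sqrt{F^0_xF^0_y}\Big)^2 .
\]
Let $N_c=\int_{\mathcal V}\int dJ_0\,F_xF_y$ be the number of closings with $s\le s_0$. The Cauchy-Schwarz inequality gives
\begin{equation}
\int_{\mathcal V}\int dJ_0\,\Big|F_xF_y-\prod_if_i\Big|\le2\sqrt{N_c\,\mathcal E}+\mathcal E .
\end{equation}
Thus $\mathcal E$ bounds the number of missing or surplus back reactions, summed over all multiplicities and momenta.

\begin{theorem}\label{therr}
Let a solution of Eq.~(\ref{kinetic}) have hadron occupation numbers $f\le\eta<1$ in $\mathcal V$. Let $\Delta S$ be the entropy produced in $\mathcal V$ and $\bar S=\Delta S/(1-\sqrt\eta)^2$.
\begin{enumerate}
\item[1.] If the chains have $F\le1$, or if $y$ is always a hadron, then $\mathcal E\le\delta\bar S/2$.
\item[2.] Without either assumption, for $\delta\le1/4$,
\[
\mathcal E\le\Big(2\sqrt\delta+\frac{4}{\ln(1/\delta)}\Big)\bar S .
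\]
\item[3.] Let $N_2$ be the number of chains formed from two hadrons by absorption in $\mathcal V$. The total proper time of all chains in $\mathcal V$ is at most $[\bar S/2+2N_2/(1-\eta)]/\Gamma$.
\end{enumerate}
\end{theorem}
\pf For chains let
\[
\xi_x=\sqrt{F_x}-\sqrt{F^0_x},\qquad \zeta_x=\sqrt{F_x}-\sqrt{f_hF_{x'}} ,
\]
and let both vanish on hadrons. Write $|g|^2_\mu=\int_{\mathcal V}\int d\mu\,g^2$. The inequality $R(A,A')\ge4(\sqrt A-\sqrt{A'})^2$ and Eq.~(\ref{H}) give $|\zeta|_\mu^2\le\Delta S/4$.

Define $(\mathcal Tg)_x=\sqrt{f_h}\,g_{x'}$ for functions that vanish on hadrons. By (ii), $|\mathcal Tg|_\mu\le\sqrt\eta\,|g|_\mu$. One has $\xi=\zeta+\mathcal T\xi$. Hence $\xi=\sum_{j\ge0}\mathcal T^j\zeta$, where the sum is finite for each chain. It follows that $|\xi|^2_\mu\le\bar S/4$, and by (iii)
\begin{equation}
\int_{\mathcal V}\int dJ_0\,(\xi_x^2+\xi_y^2)\le\delta\bar S/4 .
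\label{xi}
\end{equation}
The integrand of $\mathcal E$ equals $(\xi_x\sqrt{F_y}+\xi_y\sqrt{F^0_x})^2$, and $F^0\le1$. In case 1 we have $F_y\le1$, so the integrand is at most $2(\xi_x^2+\xi_y^2)$. This proves the first claim.

For the second claim, consider first the set where $F_x,F_y\le4$. There the integrand is at most $8(\xi_x^2+\xi_y^2)$ and contributes at most $2\delta\bar S$. On the remaining set $\xi_x^2+\xi_y^2\ge1$, so by Eq.~(\ref{xi}) this set has measure at most $\delta\bar S/4$. The integrand is at most $A+1$, with $A=F_xF_y$. If $A>L\ge2$, then $R(A,f_af_b)\ge\frac12A\ln L$. Thus $A\le L+2R(A,f_af_b)/\ln L$ in all cases, and Eq.~(\ref{H}) gives
\[
\mathcal E\le2\delta\bar S+\frac{(L+1)\,\delta\bar S}{4}+\frac{2\Delta S}{\ln L}.
\]
The choice $L=\delta^{-1/2}$ proves the claim.

The total proper time is $\Gamma^{-1}\int_{\mathcal V}\int d\mu\,F$. Use $F\le2\xi^2+2F^0$ and, from (ii), $\int_{\mathcal V}\int d\mu_nF^0\le\eta^{n-2}N_2$. Summing over $n$ gives the third claim.\eop

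In a periodic box of volume $V$, $\Delta S$ is bounded in advance. Take $F^{\rm eq}=e^{-P^0/T}$ with any $T$. The relative entropy
\[
\int d^3r\int d\nu\,2P^0\,\big[F\ln(F/F^{\rm eq})-F+F^{\rm eq}\big]
\]
is non-negative, and by energy conservation it decreases by exactly $\Delta S$. If there are no chains at the start, its initial value is that of the hadrons plus at most $Vg_*T^3/\pi^2$.

For the strings of Theorem~\ref{thstring}, let $\sigma_p\to\infty$ and $\Gamma/\sigma_p\to\infty$. Then $\delta$ and $g_*$ tend to zero. As long as $f\le\eta$, so does $\mathcal E$, for every $s_0$. In this limit the cascade reproduces each $N\to2$ term with the momentum dependence of the string model. At finite $\sigma_p$ and $\Gamma$, the elementary final states and detailed balance are already exact.

\section{Summary}
\label{sum}
String excitation and fragmentation can be made reversible with the two binary reactions (\ref{reactions}). The construction keeps the elementary final states of the generator, obeys an H-theorem and has thermal states at all temperatures. It covers all multiplicities at once, with a controlled error in the $N\to2$ terms. For iterative fragmentation the absorption cross section is the reversed fragmentation step, Eq.~(\ref{abs}), and the closing cross section is polynomially bounded under the conditions of Theorem~\ref{thstring}.

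The results have the following limits. The scheme has not been implemented, and nothing is claimed about heavy ion data or running times. The constants in the bounds are not optimized. Theorem~\ref{therr} bounds the error of the collision term, not the distance between solutions. The formation times of UrQMD are not part of Eq.~(\ref{target}); here the successive release of hadrons takes their place.

\appendix
\section{Bound on the closing kernel}
Assume (a) and (b) of Theorem~\ref{thstring}. Consider a chain made by the generator at energy $\sqrt s$, with labels $\lambda$. Work in its rest frame and write $n_\pm=(1,\hat n_\pm)$. Below, $c$ denotes positive constants.

Since $|P_T|\le2\sqrt s$ and $2m_0\le M\le\sqrt s$,
\[
n_+\!\cdot n_-=\frac{2M^2}{M^2+P_T^2}\ge\frac cs .
\]
For each hadron and each null vector $n=(1,\hat n)$ one has $p\cdot n\ge m_0^2/(2\sqrt s)$. For each sum of hadron momenta the product with $n$ is at most $\sqrt s$. Hence $z\ge c/s$ and $1-z\ge c/s$ in every step and for every $\omega$.

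The transverse projection is
\[
p_T=p-\frac{(p\cdot n_-)\,n_++(p\cdot n_+)\,n_-}{n_+\!\cdot n_-}.
\]
Its matrix elements and their derivatives with respect to $\hat n_\pm$ are at most $\poly(s)$. This remains true if the directions are moved by angles below a small multiple of $1/s$. The components of the four-vector $k_+$ are also at most $\poly(s)$, because $|k_+|\le\sqrt s$ and $k_+^0=k_+\!\cdot P_T/M$.

Let $\mathcal N$ be the set of labels $\tilde\lambda$ with the following properties. The flavors are those of $\lambda$. Each direction lies within an angle $\rho$ of the original one. The vector $\tilde k_+$ lies within $m_0\rho$ of the projection of $k_+$ on the new transverse plane.

Every other end momentum along the chain is $\pm\tilde k_+$ plus a signed sum of projected hadron momenta. On $\mathcal N$, each $z$, $p_T^2$ and $k^2$ therefore differs from its original value by at most $\rho\,\poly(s)$. By (a) and the mean value theorem, the same holds for each $\ln D$ and $\ln G(k_\pm)$. There are fewer than $\sqrt s/m_0$ steps. So one can take $\rho=1/\poly(s)$ such that on $\mathcal N$
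\[
\prod_{\rm steps}\frac{D(\lambda)}{D(\tilde\lambda)}\le2,\qquad
G(\tilde k_+)G(\tilde k_-)\ge\tfrac12\,G(k_+)G(k_-).
\]
Since $d\omega\ge d\Omega_+d\Omega_-/(16\pi)$, it follows that $\ell_P(\mathcal N)\ge c\,\rho^6\,G(k_+)G(k_-)$.

Choose $r=1/\ell_P(\mathcal N)$ on $\mathcal N$ and $r=0$ outside. With $1/W\le\poly(s)/\sigma_p$, Eq.~(\ref{Y}) gives
\[
Y\le\frac{\Gamma}{\sigma_p}\,\frac{\poly(s)}{G(k_+)G(k_-)} .
\]
By (b) the Gaussians cancel in $BY_xY_y$. The law $\epsilon$ is normalized and the phase space of $a,b$ is bounded. Therefore $\int dC\le(\Gamma/\sigma_p)^j\,\poly(s)$. Since $P_x\!\cdot P_y\ge m_0^2$, the same bound holds for $v\sigma$.

It remains to prove (iii). Let $\hat\nu$ be $\mu/\sigma_p$ on chains and $\Pi$ on hadrons. The last bound shows that the distribution of $(x,y)$ under $J_0$ is at most $\poly(s_0)\,d\hat\nu(x)\,d\hat\nu(y)$, restricted to $s\le s_0$. For fixed $x$, this restriction implies $u_x\!\cdot u_y\le s_0/(2m_0^2)$ and limits the length of $y$ to $\sqrt{s_0}/m_0$. By Lemma~\ref{vel}, $\|\mu_n\|/\sigma_p\le\|\mu_2\|/\sigma_p$, which is a constant. The allowed $y$ thus have $\hat\nu$-measure at most $\poly(s_0)$, uniformly in $x$. The same holds with $x$ and $y$ exchanged. This gives Eq.~(\ref{delta}) with $\delta=\poly(s_0)/\sigma_p$.\eop

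\end{document}
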